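\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[A Characterization of End Homogeneity Groups]
{A Characterization of the End Homogeneity Groups of Open $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every closed subgroup $G$ of the symmetric group $S_\infty$, and in particular for every countable group, we construct a Cantor set in $S^3$ whose complement is irreducible and has end homogeneity group isomorphic to $G$. All ends but at most one have genus one. No other group is the end homogeneity group of an open $3$-manifold. This extends theorems of Garity and Repov\v{s} on finitely generated abelian groups and finitely generated free groups. The Cantor sets consist of chains of rigid Antoine necklaces placed along lines in $\R^3$. The lines are tied to one another by infinite slipknots, which record the edges of a graph without destroying any of its symmetries.
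\end{abstract}
\maketitle

\section{Introduction}

A homeomorphism of a connected open $3$-manifold $M$ permutes the ends of $M$. The permutations obtained in this way form the \emph{end homogeneity group} of $M$. When $M$ is the complement of a Cantor set $C\subset S^3$, the ends are the points of $C$. The group then coincides with the \emph{embedding homogeneity group} $H(C)$, which consists of the restrictions to $C$ of the homeomorphisms of the pair $(S^3,C)$.

For a tame Cantor set, $H(C)$ is all of $\Homeo(C)$. Shilepsky \cite{Shi}, using work of Sher \cite{Sher}, found Antoine necklaces for which it is trivial; see also Wright \cite{Wr}. Garity and Repov\v{s} \cite{GR14} proved that every finitely generated abelian group is $H(C)$ for a Cantor set with irreducible complement. They asked whether finitely generated nonabelian groups, and groups that are not finitely generated, are end homogeneity groups \cite[Questions 7.4 and 7.5]{GR14}. In \cite{GR22} they realized the finitely generated free groups, and more generally groups with a Cayley graph in $\R^3$ whose automorphisms have suitable extension properties. In a related direction, Frigerio and Martelli \cite{FM} realized every countable group as the mapping class group of a hyperbolic $3$-manifold, with no requirement that the manifold lie in $S^3$.

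We determine exactly which groups occur. Let $S_\infty$ be the group of all permutations of $\N=\{1,2,\dots\}$, with the topology of pointwise convergence. We prove that \emph{a group is the end homogeneity group of an open $3$-manifold if and only if it is isomorphic to a closed subgroup of $S_\infty$, and that the manifold can always be taken to be an irreducible Cantor set complement in $S^3$.} (See Theorem \ref{main} and Corollary \ref{char}.) Thus all countable groups occur, as do all metrizable profinite groups and $S_\infty$ itself. This answers both questions.

The groups in question are automorphism groups of colored graphs. It is natural to assign a rigid object to each vertex and to link two objects when their vertices are adjacent. The difficulty is to make every automorphism extend to $S^3$. For tame links this is impossible in general: Livingston \cite{Li} showed that for $n\ge6$ the symmetries of an $n$-component link never induce exactly the alternating group on its components.

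We assign a line to each vertex, and join adjacent lines by an infinite slipknot of the kind in Fox's remarkable curve \cite{Fox}. Any finite number of its stitches can be pulled out, but not all of them. Instead of choosing one position for the slipknot, we use a countable family of positions that is invariant under suitable lifts of all the automorphisms. The result is kept locally finite by starting the slipknots at greater and greater heights. The starting heights are not invariant, but they can be changed by pulling out stitches.

Section \ref{prelim} fixes terminology and records standard facts. In Section \ref{antoine} we replace lines by chains of rigid necklaces, a device taken from \cite{GR14}. Section \ref{lines} constructs the lines and their symmetries, and Section \ref{detect} recovers the graph from the Cantor set. The main results are proved in Section \ref{mainsec}, and some questions are raised in Section \ref{questions}.

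\section{Preliminaries}\label{prelim}

\subsection{Cantor sets and ends}
Write $S^3=\R^3\cup\{p\}$. If $C\subset S^3$ is a Cantor set, then $S^3$ is the Freudenthal compactification of $S^3-C$. Hence every homeomorphism between Cantor set complements extends to $S^3$, and $H(C)$ is the end homogeneity group of $S^3-C$. We give $H(C)$ the topology of uniform convergence.

A compact set $Y\subset S^3$ is \emph{unsplittable} if every $2$-sphere missing $Y$ has all of $Y$ on one side. By Bing's approximation theorem \cite{Bi}, it is enough to test PL spheres. The complement of an unsplittable Cantor set is irreducible. A point $x\in C$ has \emph{local genus one} \cite{Ze} if $C$ has a defining sequence in which the components containing $x$ are solid tori, and none in which they are all balls.

\subsection{Colored graphs}
A \emph{colored graph} is a simple graph with a countably infinite vertex set $V$, at least one edge, and a color $c(v)$ for each vertex. Automorphisms must preserve colors, and their group has the topology of pointwise convergence. The following coding is standard.

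\begin{lem}\label{graph}
Every closed subgroup $G$ of $S_\infty$ is topologically isomorphic to the automorphism group of a colored graph.
\end{lem}

\begin{proof}
Let $V$ be the disjoint union of a copy of $\N$ and the sets $\N^k$, $k\ge1$. Join $(a_1,\dots,a_k)$ to the point $a_k$ of that copy and, if $k\ge2$, to $(a_1,\dots,a_{k-1})$. Give the copy of $\N$ one color, and give each $G$-orbit of tuples a color of its own. An automorphism restricts to a permutation $\sigma$ of $\N$, and by induction on $k$ it acts on $\N^k$ coordinatewise by $\sigma$. Such a map preserves colors exactly when $\sigma$ agrees on each finite set with an element of $G$. Since $G$ is closed, this means $\sigma\in G$.
\end{proof}

\subsection{Systems of lines}
A \emph{line} is the oriented image of a proper PL embedding $\R\to\R^3$. A \emph{system} is a locally finite indexed family $(L_v)$ of disjoint lines. Systems $(L_v)$ and $(L'_v)$ are \emph{equivalent} if an orientation preserving PL homeomorphism of $\R^3$ takes each $L_v$ to $L'_v$ as an oriented line.

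Suppose that a PL disk $B$ meets a system in exactly an arc of $\partial B$. Replacing this arc by the rest of $\partial B$ is a \emph{disk move}. It is realized by an equivalence supported in any prescribed neighborhood of $B$.

Let $D=[-1,1]^2$. A \emph{thickening} of $(L_v)$ is a family of orientation preserving PL embeddings $e_v\colon D\times\R\to\R^3$, taking $0\times\R$ to $L_v$ as oriented lines, whose images $N_v$ are disjoint and form a regular neighborhood of $\bigcup L_v$. Second derived neighborhoods provide thickenings. The family $(N_v)$ is locally finite.

\begin{lem}\label{thick}
If $(e_v)$ and $(e'_v)$ are thickenings of equivalent systems, then there is a homeomorphism $h$ of $\R^3$ with $h\circ e_v=e'_v$ for all $v$.
\end{lem}

\begin{proof}
By uniqueness of regular neighborhoods of closed subpolyhedra \cite{Co}, we may assume that the systems coincide and that $N_v=N'_v$. The homeomorphism $e'_ve_v^{-1}$ of $N_v$ preserves the orientation and both ends. Its restriction to the open annulus $\partial N_v$ is therefore isotopic to the identity. Use these isotopies to extend over disjoint, locally finite outer collars, and use the identity elsewhere.
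\end{proof}

\subsection{Chains}\label{chains}
Take a regular neighborhood of the Whitehead curve in the solid torus $D\times(\R/\Z)$. Its preimage in $D\times\R$ is the \emph{infinite chain}, with links indexed by $\Z$. Its preimage in $D\times(\R/n\Z)$, $n\ge4$, is a \emph{closed chain} of $n$ links. We use three familiar properties.
\begin{enumerate}
\item[(C1)] Two consecutive links form a Hopf link inside a ball. For each link, some meridional disk of the ambient solid torus or cylinder meets no other link.
\item[(C2)] The exterior of a chain in its solid torus or cylinder is irreducible, and its boundary components are $\pi_1$-injective.
\item[(C3)] Given a PL solid torus and $\epsilon>0$, for all sufficiently large $n$ it contains a closed chain of $n$ links of diameter less than $\epsilon$.
\end{enumerate}
Property (C2) holds because these exteriors cover the exterior of the Whitehead link, which is hyperbolic \cite[Chapter 3]{Th}. For (C3), place the chain close to the core.

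\section{Chains of Antoine Cantor Sets}\label{antoine}

As in \cite{Shi}, we obtain rigidity by never using the same number of links twice in a model.

\begin{const}\label{cantor}
Let $(L_v)_{v\in V}$ be a system indexed by the vertices of a colored graph, with thickening $(e_v)$.

For each color $c$, start with a copy $T_{c,i}$, $i\in\Z$, of the infinite chain in $D\times\R$. Inductively place in each torus $T_{c,s}$ a closed chain of links $T_{c,sj}$, $1\le j\le n(c,s)$. Here $s$ is a finite sequence of indices, whose length is the \emph{stage} of the torus. Treat the tori one at a time. By (C3) we can arrange that the numbers $n(c,s)$ are all different, and that tori of stage $k\ge2$ have diameter less than $1/k$. Let $A_c$ be the intersection of the stages, and put
\[
C_v=e_v(A_{c(v)}),\qquad C_{v,s}=e_v(A_{c(v)}\cap T_{c(v),s}),\qquad
C=\{p\}\cup\bigcup_{v\in V}C_v .
\]
The sets $C_{v,s}$ are the \emph{necklaces} of $C$. The \emph{torus} of $C_{v,s}$ is $e_v(T_{c(v),s})$, and it meets $C$ only in $C_{v,s}$. The \emph{children} of $C_{v,s}$ are the $C_{v,sj}$, and the children of $C_v$ are the $C_{v,i}$, $i\in\Z$.
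\end{const}

The first stage necklaces form a locally finite family of disjoint Cantor sets in $\R^3$. Hence $C$ is a Cantor set, and its necklaces are open and closed in it.

\begin{lem}\label{meridian}
The annulus $\partial N_v$ is $\pi_1$-injective in $N_v-C_v$.
\end{lem}

\begin{proof}
A singular disk in $N_v-C_v$ misses all the tori of some stage. The exterior of that stage in $N_v$ is a union of chain exteriors glued along boundary tori. Apply (C2) and van Kampen's theorem.
\end{proof}

\begin{lem}\label{split}
\begin{enumerate}
\item[(a)] The union of two consecutive children is unsplittable. So are all necklaces, the sets $C_v\cup\{p\}$, and $C$.
\item[(b)] If a closed unsplittable set $Y\subset C$ meets a necklace $K$, then $Y\subset K$ or $K\subset Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A PL sphere missing two consecutive children misses the tori of some stage in their construction. The exterior of these tori in $S^3$ consists of a Hopf link exterior and finitely many chain exteriors, glued along incompressible tori. It is irreducible by (C2), so the sphere bounds a ball in it. This proves the first assertion. The others follow by passing along the chains and noting that $p$ is a limit point of every $C_v$.

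(b) We claim that a proper closed subset $Z$ of $K$ lies in the interior of a PL ball inside the torus $T$ of $K$. The set $Z$ misses a necklace lying $k\ge1$ stages below $K$, and we use induction on $k$. Let $T'$ be the torus of the child of $K$ containing that necklace. Then $Z\cap T'$ is empty, or by induction lies in a ball in $\Int T'$. By (C1), there is a meridional disk $\Delta$ of $T$ that meets no link except $T'$. A PL homeomorphism supported in $T'$ moves that ball off $\Delta$. The image of $Z$ then misses $\Delta$, so it lies in the interior of a ball in $\Int T$. Pulling this ball back proves the claim.

If neither inclusion in (b) held, the boundary of such a ball for $Z=Y\cap K$ would split $Y$.
\end{proof}

\begin{thm}\label{rigid}
Let $h$ be a homeomorphism of $S^3$ with $h(C)=C$. Then $h(p)=p$, and there is a color preserving permutation $g$ of $V$ such that
\begin{equation}\label{action}
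h(e_v(a))=e_{g(v)}(a)\qquad\text{for all } v\in V,\ a\in A_{c(v)}.
\end{equation}
\end{thm}

\begin{proof}
The map $h$ preserves the family $\mathcal U$ of closed unsplittable subsets of $C$ with more than one point.

\textbf{Step 1:} $h(p)=p$. Suppose $x\in Y\in\mathcal U$ and $x\ne p$. By Lemma \ref{split}(b), all small necklaces containing $x$ lie in $Y$, so $x$ is interior to $Y$ in $C$. But $p$ is not interior to $C_v\cup\{p\}\in\mathcal U$. This distinguishes $p$ from all other points.

\textbf{Step 2:} $h$ permutes the necklaces. Let $\mathcal U_0$ consist of the members of $\mathcal U$ that miss $p$. Each $Y\in\mathcal U_0$ lies in the interiors of finitely many disjoint balls $e_v(D\times[-r,r])$, and therefore lies in a single $C_v$. Say that two sets \emph{cross} if they meet and neither contains the other. By Lemma \ref{split}(b), a necklace crosses no member of $\mathcal U_0$.

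Now suppose that $Y\in\mathcal U_0$ is not a necklace. Let $P$ be the smallest necklace containing $Y$, or the set $C_v$ containing $Y$ if there is no such necklace. By Lemma \ref{split}(b), $Y$ is a union of at least two children of $P$, and $Y\ne P$. Choose consecutive children $K\subset Y$ and $K'\not\subset Y$. Then $K\cup K'$ belongs to $\mathcal U_0$ and crosses $Y$. So the necklaces are exactly the members of $\mathcal U_0$ that cross no other member, and $h$ preserves this property.

\textbf{Step 3:} The children of a necklace are the maximal necklaces properly contained in it, so $h$ preserves their number. Hence $h(C_{v,s})=C_{v',s}$ for some $v'$ with $c(v')=c(v)$. The vertex $v'$ is unchanged on passing to a child. It is also the same for $C_{v,i}$ and $C_{v,i+1}$, because the image of their union belongs to $\mathcal U_0$. Thus $v'=g(v)$ depends only on $v$. The same argument for $h^{-1}$ shows that $g$ is bijective. Each point of $C_v$ is the intersection of the necklaces containing it, and \eqref{action} follows.
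\end{proof}

\section{A System of Lines with Prescribed Symmetries}\label{lines}

Fix a colored graph, and identify its vertex set $V$ with $\N$. We use coordinates $(x,y,z)$ on $\R^3$ and call $z$ the height. Let $\Pi$ be the half-plane $y\le0$ in the $(x,y)$-plane. A PL homeomorphism between planar regions is \emph{rational} if it and its inverse take polygonal arcs with rational vertices to such arcs.

\begin{lem}\label{shear}
There is a closed discrete set of distinct rational points $q_v\in\Int\Pi$, $v\in V$, with the following property. For each permutation $g$ of $V$, some rational PL homeomorphism $f$ of $\Pi$ fixes $\partial\Pi$ pointwise and takes each $q_v$ to $q_{g(v)}$.
\end{lem}

\begin{proof}
By mapping three rational sectors linearly onto three quadrants, identify $\Pi$ with the complement of the open first quadrant. There take $q_v=(-v,-v)$. Let $\phi$ and $\psi$ vanish on $[0,\infty)$, be affine between consecutive integers, and satisfy $\phi(-v)=\psi(-g(v))=v-g(v)$. Let $f$ be the shear $(x,y)\mapsto(x+\phi(y),y)$ followed by the shear $(x,y)\mapsto(x,y+\psi(x))$. Both fix the closed first quadrant pointwise.
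\end{proof}

Let $\ell_v=\{q_v\}\times\R$, oriented upward. We shall alter these straight lines by pushing out fingers.

\begin{const}[The model slipknot]\label{model}
In the $(x,z)$-plane take the polygonal arc with successive vertices
\[
(0,0),\quad(6,0),\quad(6,-4),\quad(3,-4),\quad(3,-12).
\]
The points with $x\ge0$ within distance $1/2$ of this arc, in the maximum norm, form a band. Its \emph{arm} is the part with $|z|\le1/2$, and its \emph{leg} is the part along the last segment. Let $\beta$ vanish outside $[2,4]$ and interpolate linearly between the values
\[
\beta(2)=0,\quad\beta(5/2)=1/2,\quad\beta(7/2)=-1/2,\quad\beta(4)=0.
\]
Lift the band to $\R^3$ by setting $y=\beta(x)$ on the arm and $y=0$ elsewhere. For $m\in\Z$, let $\Phi_m$ be the resulting disk translated upward by $10m$.

The projections of these disks to the $(x,z)$-plane overlap only where the arm of $\Phi_m$ crosses the leg of $\Phi_{m+1}$. Seen from $y=+\infty$, this arm passes over the left edge $x=5/2$ of the leg, through its interior, and under its right edge $x=7/2$. In particular,
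\[
\Phi_m\cap\Phi_{m+1}=\{x=3,\ y=0,\ |z-10m|\le\tfrac12\}\subset\Int\Phi_{m+1}.
\]
Put $S_m=[10m-5,10m+1]$. The part of $\Phi_m$ whose height is in neither $S_m$ nor $S_{m-1}$ is the vertical strip
\begin{equation}\label{strip}
[5/2,7/2]\times\{0\}\times(10m-9,10m-5).
\end{equation}
\end{const}

\begin{const}[The lines]\label{system}
A \emph{route} from $v$ is a polygonal arc in $\Pi$ from $q_v$ to the origin which has rational vertices, misses all other $q_w$, and meets $\partial\Pi$ only at the origin. A \emph{type} is an ordered pair $(\alpha_0,\alpha_1)$ of routes from two adjacent vertices. There are countably many types.

Let $\Omega$ be the set of closures of the intervals removed from $[0,1]$ in forming the middle-thirds set. These are disjoint closed intervals in $(0,1)$, densely ordered without endpoints. Assign a type to each $J\in\Omega$ so that every type occurs between any two members of $\Omega$. For instance, let the type depend only on the length of $J$, and use each type for infinitely many lengths.

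For $J\in\Omega$, let $a_J\colon[-1,1]\to J$ be the increasing affine bijection. Let $\lambda_J$ be the increasing homeomorphism of $\R$ that maps each $S_m$ affinely onto $m+J$ and is affine between these intervals. Put
\[
P_J(x,y,z)=(x,a_J(y),\lambda_J(z)),\qquad
I_{J,m}=\lambda_J([10m-\tfrac12,10m+\tfrac12]).
\]
Let $J$ have type $(\alpha_0,\alpha_1)$. Let $\alpha_{J,m}$ be the route $\alpha_{m\bmod2}$ followed by the segment from the origin to $(0,a_J(0))$. The disk
\[
B_{J,m}=(\alpha_{J,m}\times I_{J,m})\cup P_J(\Phi_m)
\]
is called a \emph{finger}. If its route starts at $q_v$, its \emph{base} is $\{q_v\}\times I_{J,m}\subset\ell_v$. Its \emph{rim} is the closure of the rest of its boundary. The fingers have the following properties.
\begin{enumerate}
\item[(F1)] $B_{J,m}$ lies between heights $m-1$ and $m+1$, and it meets $\bigcup\ell_v$ only in its base.
\item[(F2)] For $m<m'$, the fingers $B_{J,m}$ and $B_{J,m'}$ are disjoint unless $m'=m+1$. In that case they meet only in the interior of $B_{J,m+1}$.
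\item[(F3)] Fingers belonging to different intervals $J$ are disjoint.
\end{enumerate}
To see (F3), consider a point of $B_{J,m}$. If $x>0$ and $y>0$, then $y\in J$. Otherwise $z\in m+J$. In either case the point determines $J$.

A \emph{schedule} is a finite-to-one function $\nu\colon\Omega\to\N$. The finger $B_{J,m}$ is \emph{active} for $\nu$ if $m\ge\nu(J)$. By (F1), the active fingers form a locally finite family. Obtain $L_v^\nu$ from $\ell_v$ by replacing the base of each active finger based on $\ell_v$ by its rim. The rims are disjoint by (F2) and (F3), so $(L_v^\nu)$ is a system of lines.
\end{const}

\begin{lem}\label{unravel}
\begin{enumerate}
\item[(a)] Any two schedules give equivalent systems.
\item[(b)] If no two vertices of $W\subset V$ are adjacent, then $(L_v^\nu)_{v\in W}$ is equivalent to $(\ell_v)_{v\in W}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The maximum of two schedules is a schedule, so it suffices to compare schedules $\nu\le\nu'$. By (F1)--(F3), the lowest active finger belonging to $J$ meets the system exactly in its rim. A disk move removes it. The next finger is then the lowest and can be removed in turn. Thus finitely many disk moves raise the value at $J$ from $\nu(J)$ to $\nu'(J)$, and they take place in an arbitrary neighborhood of
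\[
K_J=\bigcup_{\nu(J)\le m<\nu'(J)}B_{J,m}.
\]
The sets $K_J$ are compact, disjoint, and form a locally finite family. Choose a locally finite family of disjoint neighborhoods of them, the one for $J$ missing the active fingers of all other intervals. The moves for all $J$ then combine to give a PL homeomorphism of $\R^3$.

(b) Consecutive fingers belonging to one interval are based at adjacent vertices. Hence the active fingers based at vertices of $W$ are pairwise disjoint. Once the other lines are discarded, these fingers can all be removed by disk moves with disjoint, locally finite supports.
\end{proof}

From now on fix a schedule $\nu$ and write $L_v=L_v^\nu$.

\begin{thm}\label{symmetry}
For every automorphism $g$ of the graph, the systems $(L_v)_{v\in V}$ and $(L_{g(v)})_{v\in V}$ are equivalent.
\end{thm}

\begin{proof}
\textbf{Step 1:} We lift $g$ to $\Omega$. The map $f$ of Lemma \ref{shear} takes the routes from $v$ bijectively to the routes from $g(v)$, so it permutes the types. Every type is dense in the countable order $\Omega$. Cantor's back-and-forth argument therefore gives an order preserving bijection $J\mapsto J^*$ of $\Omega$ such that the type of $J^*$ is the image under $f$ of the type of $J$.

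\textbf{Step 2:} We define a homeomorphism of $\R^3$. For $k\in\Z$, the set $\Omega_k=\{J:\nu(J)\le k+1\}$ is finite. Choose an increasing PL homeomorphism $\tau_k$ of $[0,1]$ that maps $J$ affinely onto $J^*$ for each $J\in\Omega_k$. Define
\[
\zeta(k+t)=k+\tau_k(t)\qquad(k\in\Z,\ 0\le t\le1).
\]
The maps $\tau_k$ and $\tau_{k+1}$ agree on the members of $\Omega_k$. So there is a PL isotopy $\eta_z$, $k\le z\le k+1$, from $\tau_k$ to $\tau_{k+1}$ that is stationary on these intervals. Extend each $\eta_z$ by the identity over $[1,\infty)$, and set
\[
F(x,y,z)=
\begin{cases}
(f(x,y),\zeta(z)), & y\le0,\\
(x,\eta_z(y),\zeta(z)), & y\ge0.
\end{cases}
\]
The formulas agree when $y=0$. Thus $F$ is an orientation preserving PL homeomorphism, and it takes $\ell_v$ to $\ell_{g(v)}$ as an oriented line.

\textbf{Step 3:} We check that $F(B_{J,m})=B_{J^*,m}$ whenever $m\ge\nu(J)$. In this case $J\in\Omega_k$ for all $k\ge m-1$. Hence $\eta_z\circ a_J=a_{J^*}$ at every height $z$ met by the finger, and $\zeta\circ\lambda_J=\lambda_{J^*}$ on $S_{m-1}\cup S_m$. Together with Step 1, this shows that $F$ takes $\alpha_{J,m}\times I_{J,m}$ onto $\alpha_{J^*,m}\times I_{J^*,m}$. It also shows that $P_{J^*}^{-1}FP_J$ fixes $\Phi_m$ pointwise outside the strip \eqref{strip}, and on that strip only reparametrizes the height. So $F$ takes $P_J(\Phi_m)$ onto $P_{J^*}(\Phi_m)$.

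Consequently $F(L_v^\nu)=L_{g(v)}^{\nu^*}$ for all $v$, where $\nu^*$ is the schedule given by $\nu^*(J^*)=\nu(J)$. Lemma \ref{unravel}(a) completes the proof.
\end{proof}

\section{Recovering the Graph}\label{detect}

We first show that the slipknots joining two adjacent lines cannot be undone.

\begin{lem}\label{notfree}
If $v$ and $w$ are adjacent, then the fundamental group of $E=\R^3-(L_v\cup L_w)$ is not free.
\end{lem}

\begin{proof}
The set $L_v\cup L_w\cup\{p\}$ is a wedge of two circles. By Alexander duality, $H_1(E)\cong\Z^2$, with the two meridians as a basis. If $\pi_1(E)$ were free, it would have rank two, and so only finitely many homomorphisms to the symmetric group $\Sigma_3$. We construct infinitely many.

Regard $\Sigma_3$ as the permutations of $\Z/3$, with reflections $\sigma_a(t)=2a-t$. Recall that a Fox coloring labels the arcs of a diagram by elements of $\Z/3$, so that at each crossing the labels of the two underarcs sum to twice the label of the overarc. Sending the Wirtinger generator of an arc labeled $a$ to $\sigma_a$ then defines a homomorphism. This holds for locally finite diagrams, since loops and homotopies are compact.

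Let $J$ be one of the infinitely many intervals whose type consists of routes from $v$ and $w$. The column $U_J=[1,7]\times J\times\R$ meets the lines only in the rims of the active fingers belonging to $J$. These cross $\partial U_J$ only in the face $x=1$. Use $P_J$ to pass to the model coordinates, and view the column from $y=+\infty$.

Label the rim of each active $\Phi_m$ as follows. The two edges of its arm have label $0$ from $x=1$ until they pass under the right edge of the leg of $\Phi_{m+1}$. The remainder has label $(-1)^m$, with one exception. If $m>\nu(J)$, the left edge of its leg passes under both edges of the arm of $\Phi_{m-1}$, and the short arc between these two crossings has label $-(-1)^m$. The conditions at the crossings on left and right edges of legs are, respectively,
\[
(-1)^m-(-1)^m\equiv2\cdot0,\qquad 0+(-1)^m\equiv2(-1)^{m+1}\pmod3 .
\]
Both hold, and there are no other crossings. We obtain a surjection $\pi_1(E\cap U_J)\to\Sigma_3$.

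Let $\varepsilon\colon\pi_1(E)\to\langle\sigma_0\rangle$ send both meridians to $\sigma_0$. The surface $E\cap\partial U_J$ is a punctured open annulus. Its fundamental group is generated by loops around the punctures that represent Wirtinger generators labeled $0$, together with a horizontal loop below all the active fingers. The last loop is trivial in $E\cap U_J$. So our surjection agrees with $\varepsilon$ on this surface. By van Kampen's theorem it extends to a homomorphism $\rho_J\colon\pi_1(E)\to\Sigma_3$ that agrees with $\varepsilon$ on $\pi_1(E-\Int U_J)$.

If $J'\ne J$ is another such interval, then $U_{J'}$ misses $U_J$. Hence $\rho_J$ has abelian image on $\pi_1(E\cap U_{J'})$, whereas $\rho_{J'}$ does not. The $\rho_J$ are therefore pairwise nonconjugate.
\end{proof}

Apply Construction \ref{cantor} to the system $(L_v)$. For distinct vertices $v$ and $w$, put
\[
\Gamma_v=\pi_1(\R^3-C_v),\qquad\Gamma_{vw}=\pi_1(\R^3-(C_v\cup C_w)).
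\]
Inclusion induces maps from $\Gamma_{vw}$ to $\Gamma_v$ and to $\Gamma_w$.

\begin{thm}\label{adjacent}
The vertices $v$ and $w$ are adjacent if and only if $\Gamma_{vw}$ has a subgroup that is not free but whose images in $\Gamma_v$ and $\Gamma_w$ are both free.
\end{thm}

\begin{proof}
\textbf{Case I:} $v$ and $w$ are adjacent. The manifold $E_0=\R^3-\Int(N_v\cup N_w)$ is a deformation retract of $E$. Its two boundary annuli are $\pi_1$-injective in $E_0$, because the meridians have infinite order in homology. They are $\pi_1$-injective on their other sides by Lemma \ref{meridian}. Hence $\pi_1(E_0)$ injects into $\Gamma_{vw}$. This subgroup is not free by Lemma \ref{notfree}.

Its map to $\Gamma_v$ factors through $\pi_1(\R^3-\Int N_v)$. That group is infinite cyclic by Lemma \ref{unravel}(b), and it injects into $\Gamma_v$ by the argument just given. So the image of $\pi_1(E_0)$ in $\Gamma_v$ is free. The same holds for $\Gamma_w$.

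\textbf{Case II:} $v$ and $w$ are not adjacent. By Lemmas \ref{unravel}(b) and \ref{thick}, we may assume that $N_v$ and $N_w$ are straight tubes on opposite sides of a plane. Van Kampen's theorem gives $\Gamma_{vw}=\Gamma_v*\Gamma_w$, and the two maps are the projections onto the factors.

Let $S$ be a subgroup whose two images are free. By the Kurosh subgroup theorem, $S$ is a free product of a free group and of subgroups of conjugates of $\Gamma_v$ or $\Gamma_w$. Each of these subgroups injects into one of the two images of $S$, and so is free. Thus $S$ is free.
\end{proof}

\section{Main Results}\label{mainsec}

\begin{thm}\label{main}
For every closed subgroup $G$ of $S_\infty$, there is an unsplittable Cantor set $C\subset S^3$ such that $H(C)$ is isomorphic to $G$ as a topological group. Every point of $C$, with at most one exception, has local genus one.
\end{thm}

\begin{proof}
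By Lemma \ref{graph}, we may regard $G$ as the automorphism group of a colored graph. Let $(L_v)$ be the system of Construction \ref{system}, and obtain $C$ from it by Construction \ref{cantor}.

\textbf{Step 1:} Every $g\in G$ is realized. The families $(e_v)$ and $(e_{g(v)})$ are thickenings of equivalent systems by Theorem \ref{symmetry}. Lemma \ref{thick} gives a homeomorphism $h$ of $\R^3$ with $h\circ e_v=e_{g(v)}$ for all $v$. Set $h(p)=p$. Since $g$ preserves colors, $h(C)=C$ and \eqref{action} holds.

\textbf{Step 2:} Nothing else is realized. By Theorem \ref{rigid}, any homeomorphism of $(S^3,C)$ fixes $p$ and satisfies \eqref{action} for a color preserving permutation $g$. It restricts to a homeomorphism of $\R^3$ taking each $C_v$ to $C_{g(v)}$. By Theorem \ref{adjacent}, $g$ preserves adjacency and nonadjacency. So $g\in G$.

\textbf{Step 3:} Formula \eqref{action} thus defines an isomorphism $G\to H(C)$. It is continuous, because each neighborhood of $p$ contains all but finitely many $C_v$, and an automorphism fixing $v$ fixes $C_v$ pointwise. Its inverse is continuous, because the $C_v$ are disjoint open subsets of $C$.

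Finally, $C$ is unsplittable by Lemma \ref{split}(a). Suppose $x\in C_{v,i}$. The tori defining $C_{v,i}$, together with the late stages of any defining sequence for $C-C_{v,i}$, form a defining sequence for $C$. No defining sequence has only balls around $x$, since $C$ is unsplittable. So every point other than $p$ has local genus one.
\end{proof}

The implication (3)$\Rightarrow$(1) below is a variant of the known fact that mapping class groups of manifolds are non-Archimedean Polish groups; see \cite[Section 9]{Ro}.

\begin{cor}\label{char}
The following conditions on a group $G$ are equivalent.
\begin{enumerate}
\item $G$ is isomorphic to a closed subgroup of $S_\infty$.
\item $G$ is isomorphic to the end homogeneity group of an irreducible open $3$-manifold whose Freudenthal compactification is $S^3$, whose ends form a Cantor set, and which has genus one at all ends but at most one.
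\item $G$ is isomorphic to the end homogeneity group of some connected open $3$-manifold.
\end{enumerate}
Every countable group satisfies these conditions.
\end{cor}

\begin{proof}
Theorem \ref{main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. A countable group acts freely on a countably infinite set, and so is a discrete, hence closed, subgroup of $S_\infty$.

For (3)$\Rightarrow$(1), let $M$ be the manifold. With the compact-open topology, $\Homeo(M)$ is a Polish group. Let $K$ be the kernel of its action on the ends. For compact $Q\subset M$, let $F_Q$ be the subgroup fixing $Q$ pointwise. By Edwards and Kirby \cite[Theorem 5.1]{EK}, every homeomorphism sufficiently close to the identity is the product of an element of $F_Q$ and a compactly supported homeomorphism. The latter lies in $K$. So the subgroup $F_QK$ is open, and therefore closed.

If $Q$ is a neighborhood of a nonempty compact set $Q_0$, then $F_Q$ preserves each component of $M-Q_0$. Any two ends are separated by some $Q_0$, so $K=\bigcap_QF_QK$. Thus $K$ is closed and $\Homeo(M)/K$ is Polish. Every neighborhood of the identity in $\Homeo(M)$ contains some $F_Q$. Hence the open subgroups $F_QK/K$ form a neighborhood basis at the identity of the quotient. A Polish group with such a basis is isomorphic to a closed subgroup of $S_\infty$ \cite[Theorem 1.5.1]{BK}.
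\end{proof}

\begin{remark}
Cardinality is not the only restriction. By Dudley \cite{Du}, every homomorphism from a Polish group to a discrete free or free abelian group is continuous. So a free or free abelian group is an end homogeneity group exactly when it is countable.
\end{remark}

\begin{remark}
For each $G$ there are continuum many pairwise nonhomeomorphic manifolds as in (2). Steps 1 and 2 of Theorem \ref{rigid} also apply to a homeomorphism between two Cantor sets from Construction \ref{cantor}. They show that the set of numbers $n(c,s)$ is an invariant of the embedding. By (C3), these numbers can be drawn from any infinite subset of $\N$, and there are continuum many such subsets with pairwise finite intersections.
\end{remark}

Irreducibility cannot be replaced by simple connectivity. The next result shows that no finitely generated abelian group of order greater than two would then occur. For Cantor set complements, this answers \cite[Question 7.2]{GR14} in the negative.

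\begin{prop}
If $C\subset S^3$ is a Cantor set with simply connected complement, then $H(C)$ has order at most two or contains an infinite subgroup of exponent two.
\end{prop}

\begin{proof}
If the order exceeds two, some orientation preserving homeomorphism $h$ of $(S^3,C)$ moves a point of $C$. Choose a nonempty open and closed set $A\subset C$ disjoint from $A'=h(A)$. We show that $H(C)$ contains the involution equal to $h$ on $A$, to $h^{-1}$ on $A'$, and to the identity elsewhere. Applying this to infinitely many disjoint open and closed subsets of $A$ proves the proposition.

The boundary of a small PL neighborhood of $A$ separates $A$ from $C-A$ modulo two. This property survives compressing the surface, or tubing two of its components together, in $S^3-C$. By the Loop Theorem we can compress until all components are spheres, and then tube these into one sphere. We obtain a ball $B$ with $B\cap C=A\subset\Int B$. The manifold $S^3-(B\cup C)$ is simply connected by van Kampen's theorem. Repeating the argument there gives a ball $B'$, disjoint from $B$, with $B'\cap C=A'\subset\Int B'$.

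The closed complements of $h(B)$ and $B'$ are tame balls in the connected manifold $S^3-A'$. A compactly supported isotopy of that manifold carries the first to the second. Composing with $h$ gives an orientation preserving homeomorphism $\varphi\colon B\to B'$ equal to $h$ on $A$. Orientation preserving homeomorphisms of $S^2$ are isotopic to the identity, so $\varphi\cup\varphi^{-1}$ extends over the shell $S^2\times[0,1]$ between $B$ and $B'$. It remains to arrange that the extension fixes $C-(A\cup A')$. If this set is nonempty, the preceding paragraph gives a third ball $B''$ around it, disjoint from $B\cup B'$. The extension restricts to a tame orientation preserving embedding of $B''$ in the open shell. By the disk theorem, a compactly supported isotopy of the open shell changes this embedding to the inclusion. The resulting homeomorphism induces the required involution.
\end{proof}

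\section{Questions}\label{questions}

Theorem \ref{main} gives no bound on the local genus at $p$. It also prescribes the group but not its action on the Cantor set. The first question below extends \cite[Question 7.1]{GR14}.

\begin{que}
Which groups are $H(C)$ for an unsplittable Cantor set $C\subset S^3$ having local genus one at every point?
\end{que}

\begin{que}
Which subgroups of the homeomorphism group of the Cantor set arise, up to conjugacy, from embeddings in $S^3$?
\end{que}

\begin{thebibliography}{GR22}

\bibitem[BK]{BK} H. Becker and A. S. Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge Univ. Press, 1996.

\bibitem[Bi]{Bi} R. H. Bing, \emph{Approximating surfaces with polyhedral ones}, Ann. of Math. (2) \textbf{65} (1957), 456--483.

\bibitem[Co]{Co} M. M. Cohen, \emph{A general theory of relative regular neighborhoods}, Trans. Amer. Math. Soc. \textbf{136} (1969), 189--229.

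\bibitem[Du]{Du} R. M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. \textbf{28} (1961), 587--594.

\bibitem[EK]{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. (2) \textbf{93} (1971), 63--88.

\bibitem[Fo]{Fox} R. H. Fox, \emph{A remarkable simple closed curve}, Ann. of Math. (2) \textbf{50} (1949), 264--265.

\bibitem[FM]{FM} R. Frigerio and B. Martelli, \emph{Countable groups are mapping class groups of hyperbolic $3$-manifolds}, arXiv:math/0509311.

\bibitem[GR14]{GR14} D. J. Garity and D. Repov\v{s}, \emph{Homogeneity groups of ends of open $3$-manifolds}, Pacific J. Math. \textbf{269} (2014), 99--112; arXiv:1307.8109.

\bibitem[GR22]{GR22} D. J. Garity and D. Repov\v{s}, \emph{Free groups as end homogeneity groups of $3$-manifolds}, arXiv:2203.06381.

\bibitem[Li]{Li} C. Livingston, \emph{Intrinsic symmetry groups of links}, arXiv:2110.03502.

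\bibitem[Ro]{Ro} C. Rosendal, \emph{The geometrisation problem for topological groups}, arXiv:2605.23806.

\bibitem[She]{Sher} R. B. Sher, \emph{Concerning wild Cantor sets in $E^3$}, Proc. Amer. Math. Soc. \textbf{19} (1968), 1195--1200.

\bibitem[Shi]{Shi} A. C. Shilepsky, \emph{A rigid Cantor set in $E^3$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{22} (1974), 223--224.

\bibitem[Th]{Th} W. P. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.

\bibitem[Wr]{Wr} D. G. Wright, \emph{Rigid sets in $E^n$}, Pacific J. Math. \textbf{121} (1986), 245--256.

\bibitem[Ze]{Ze} M. \v{Z}eljko, \emph{Genus of a Cantor set}, Rocky Mountain J. Math. \textbf{35} (2005), 349--366.

\end{thebibliography}
\end{document}
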